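\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\Le}{\mathrm L}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bt}{^{\boxplus t}}

\begin{document}

\title[$\Phi$-entropies and free convolution powers]{Maximal correlation and sharp contraction of $\Phi$-entropies along free convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadoun and Youssef proved that the partial sums $s_n$ and $s_m$ of free, identically distributed variables have maximal correlation $\sqrt{m/n}$. Equivalently, conditioning a function of $s_n$ on $s_m$ contracts its variance by the sharp factor $m/n$. We determine all the $\Phi$-entropies with this property: they are those for which $1/\sqrt{\Phi''}$ is concave. This class is strictly larger than its classical counterpart. The result holds for all real convolution exponents, in any number of variables, and without moment assumptions. We deduce a bound for summands with different distributions, a Golden--Thompson inequality for fractional free convolution powers, and the monotonicity of the free Stein discrepancy for real exponents.
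\end{abstract}

\maketitle

\section{Introduction and main results}

The maximal correlation $R(Y,X)$ is the largest Pearson correlation between a function of $Y$ and a function of $X$. Its square is the best constant $C$ such that $\operatorname{Var}\mathbb E[f(Y)\mid X]\le C\operatorname{Var}f(Y)$ for all $f$. For partial sums of i.i.d.\ variables and $m\le n$, Dembo, Kagan and Shepp~\cite{DKS} found that $R(S_n,S_m)^2=m/n$. Their lower bound required a finite variance, an assumption removed in~\cite{BDK,Novak}. Kamath and Nair~\cite{KN} then showed that relative entropy contracts by the same factor, which is a stronger statement.

Dadoun and Youssef~\cite{DY} proved the identity $R(s_n,s_m)^2=m/n$ for free variables having moments of all orders, and asked whether the maximal correlation method extends to non-integer convolution powers. In this paper we extend their theorem to all real exponents and all distributions, and we find exactly which $\Phi$-entropies can take the place of the variance. We first fix the framework.

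Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A \emph{variable} is a finite tuple $x$ of self-adjoint, possibly unbounded, operators affiliated with $M$. A non-self-adjoint operator is treated as the pair of its real and imaginary parts. A variable is \emph{non-scalar} if one of its coordinates is not a multiple of $1$. We write $W^*(x)$ for the von Neumann algebra generated by $x$, $E_A$ for the trace-preserving conditional expectation onto a von Neumann subalgebra $A$, and $E_x:=E_{W^*(x)}$. Two variables are identically distributed if they correspond under a trace-preserving isomorphism of the algebras they generate. We put $\sigma(z):=\|z-\tau(z)\|_2$ and denote the Pearson correlation by $\rho$.

Throughout, $\Phi$ is a $C^2$ function on an open interval $I$, with $\Phi''>0$. Call $z\in M$ \emph{admissible} if it is self-adjoint with spectrum in $I$. Its \emph{$\Phi$-entropy} is
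\[
H_\Phi(z):=\tau\bigl(\Phi(z)\bigr)-\Phi\bigl(\tau(z)\bigr).
\]
As in the classical theory of strong data processing inequalities~\cite{Rag}, a unital, positive, trace-preserving map $T$ has the contraction coefficient
\[
\eta_\Phi(T):=\sup\Bigl\{\frac{H_\Phi(Tz)}{H_\Phi(z)}\colon z\text{ admissible and non-scalar}\Bigr\}.
\]
We write $\eta_\Phi(y,x)$ when $T$ is the restriction of $E_x$ to $W^*(y)$. For $\Phi(u)=u^2$ we have $\eta_\Phi(y,x)=R(y,x)^2$.

Real exponents are realized by compression. Let $t\ge1$ and let $p$ be a projection of trace $1/t$, free from $x$. We always equip $pMp$ with the trace $\tau_p:=t\tau$, and we set
\[
x\bt:=t\,pxp.
\]
For bounded $x$, the free cumulants of $x\bt$ are $t$ times those of $x$~\cite[Lecture~14]{NS}. In particular, if $x$ is a single operator with law $\mu$, then $x\bt$ has law $\mu\bt$. The map
\[
T_t\colon W^*(x\bt)\to W^*(x),\qquad T_tz:=tE_x(z),
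\]
is unital, positive and trace-preserving. We use it to define $\eta_\Phi(x\bt,x):=\eta_\Phi(T_t)$, and hence $R(x\bt,x)$. Lemma~\ref{lem:model} shows that for $x=s_m$ and $t=n/m$, this is the usual conditioning of $s_n$ on $s_m$.

Finally, let
\[
\cF:=\bigl\{\Phi\colon 1/\sqrt{\Phi''}\text{ is concave}\bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $x_1,x_2,\ldots$ be free, identically distributed, non-scalar variables, let $s_n:=x_1+\cdots+x_n$, and let $x$ be any non-scalar variable.
\begin{itemize}
\item[(i)] If $\Phi\in\cF$, then for all integers $1\le m\le n$ and all real $t\ge1$,
\[
\eta_\Phi(s_n,s_m)=\frac mn\qquad\text{and}\qquad\eta_\Phi(x\bt,x)=\frac1t.
\]
In particular, $R(s_n,s_m)=\sqrt{m/n}$ and $R(x\bt,x)=1/\sqrt t$.
\item[(ii)] If $\Phi\notin\cF$ and $x,x_1,x_2,\ldots$ are semicircular operators, then $\eta_\Phi(s_n,s_m)>m/n$ for all $m<n$, and $\eta_\Phi(x\bt,x)>1/t$ for all $t>1$.
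\end{itemize}
\end{theorem}

Two real exponents $1\le m\le n$ are covered by taking $x=x_1^{\boxplus m}$ and $t=n/m$.

For independent variables, the corresponding condition is the concavity of $1/\Phi''$, introduced by Lata\l a and Oleszkiewicz~\cite{LO}; see~\cite{CT} for a matrix version. The free condition is strictly weaker. For instance, if $\Phi''(u)=u^{q-2}$ on $(0,\infty)$, the classical range is $1\le q\le2$ and the free range is $0\le q\le2$. At the endpoint $\Phi=-\log$, the bound $m/n$ fails for Gaussian sums, while for free sums it holds and is attained by resolvents (Remark~\ref{rem:log}). The concavity of $1/\sqrt{\Phi''}$ is also the familiar criterion for $\Phi'$ to be monotone on $2\times2$ matrices~\cite{Don}, although we do not use this.

The upper bounds come from two inequalities which involve no assumption of identical distribution.

\begin{theorem}\label{thm:alg}
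Let $\Phi\in\cF$.
\begin{itemize}
\item[(i)] If $A_1,\ldots,A_n\subseteq M$ are free von Neumann subalgebras, then every admissible $z\in M$ satisfies
\[
\sum_{i=1}^nH_\Phi(E_{A_i}z)\le H_\Phi(z).
\]
\item[(ii)] If $p$ is a projection of trace $1/t$, free from a von Neumann subalgebra $A\subseteq M$, then every admissible $z\in(pMp,\tau_p)$ satisfies
\[
H_\Phi(tE_Az)\le\frac1t\,H_\Phi(z).
\]
\end{itemize}
\end{theorem}

Some special cases are within reach of earlier work. For $\Phi(u)=u^2$, part~(i) is Bessel's inequality. For the same $\Phi$, part~(ii) is dual to the identity $\tau_p((pap)^2)=\tau(a^2)/t$ for centered $a\in A$, which Shlyakhtenko and Tao~\cite{ST} used to prove the monotonicity of free entropy for real exponents. The bound $R(x\bt,x)\le1/\sqrt t$ is thus implicit in their paper. For $\Phi(u)=u\log u$, part~(i) and the upper bound for integer exponents can be derived from the strong subadditivity of entropy for commuting squares~\cite{Petz}. To our knowledge, the results for the full class $\cF$, its optimality, and the lower bound without moments are new, as is the case of real exponents already for $u\log u$.

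The Efron--Stein decomposition used in~\cite{DKS,DY} is specific to the variance. We pass instead to the Legendre transform of $H_\Phi$ (for duality in the classical setting, see~\cite{BBLM}). The main step is a Lipschitz estimate for Biane's subordination kernels~\cite{Biane}. These kernels were recently used by Soong~\cite{Soong} for a different comparison problem, raised by Hein\"avaara~\cite{Hein}.

Our first application concerns two summands with arbitrary distributions. For a self-adjoint operator $a$ and $\zeta$ in the upper half-plane $\CC^+$, put
\[
r_\zeta(a):=(\zeta-a)^{-1},\qquad G_a(\zeta):=\tau(r_\zeta(a)),\qquad F_a:=1/G_a.
\]

\begin{corollary}\label{cor:pair}
Let $a,b\in M$ be free, self-adjoint and non-scalar. Write $F:=F_{a+b}=F_a\circ\omega$, where $\omega$ is the subordination function. For every $\Phi\in\cF$,
\[
\rho(a+b,a)^2\le R(a+b,a)^2\le\eta_\Phi(a+b,a)\le\sup_{\zeta\in\CC^+}\frac{\im F(\zeta)-\im\omega(\zeta)}{\im F(\zeta)-\im\zeta}.
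\]
The first inequality is an equality if and only if the law of $a+b$ is a translate of that of $a\bt$ for some real $t>1$. In that case all four quantities equal $1/t$.
\end{corollary}

Thus real convolution powers account for all the bounded free sums in which the maximal and linear correlations agree. We do not determine $R(a+b,a)$ for the other pairs.

Next, let $S$ be a finite free family of standard semicircular operators and $S'$ a free copy of $S$. The free Ornstein--Uhlenbeck semigroup acts on $W^*(S)$ by $P_vf(S):=E_Sf(e^{-v}S+\sqrt{1-e^{-2v}}\,S')$.

\begin{corollary}\label{cor:exp}
\begin{itemize}
\item[(i)] For every compactly supported probability measure $\mu$, the function $t\mapsto\frac1t\log\int e^u\,\mu\bt(\dd u)$ is non-increasing on $[1,\infty)$.
\item[(ii)] The inequality $H_\Phi(P_vz)\le e^{-2v}H_\Phi(z)$ holds for all $v\ge0$ and all admissible $z\in W^*(S)$ if and only if $\Phi\in\cF$.
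\end{itemize}
\end{corollary}

Part~(i) gives $\int e^u\,\dd\mu\bt\le(\int e^u\,\dd\mu)^t$, which for integer $t$ follows from the Golden--Thompson inequality. For $\Phi(u)=u\log u$, the decay in~(ii) follows from Biane's free hypercontractivity~\cite{BianeH}.

Lastly, we carry out the maximal correlation argument of~\cite{Cou,DY} for real exponents. Let $x\in M$ be self-adjoint and let $\partial$ denote the difference quotient. A \emph{conjugate variable} $\xi\in\Le^2(x)$ and a \emph{free Stein kernel} $W\in\Le^2(x)\otimes\Le^2(x)$ are defined by requiring, for all polynomials $P$,
\[
\langle\xi,P(x)\rangle=\langle1\otimes1,\partial P(x)\rangle,\qquad\langle x,P(x)\rangle=\langle W,\partial P(x)\rangle.
\]
The free Fisher information is $\cJ(x):=\|\xi\|_2^2$, or $\infty$ if there is no such $\xi$. The free Stein discrepancy~\cite{FN} is $\Sigma^*(x):=\inf_W\|W-1\otimes1\|_2$.

\begin{corollary}\label{cor:stein}
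Let $x\in M$ be self-adjoint and centered, with $\sigma(x)=1$. For every real $t\ge1$,
\[
\cJ\Bigl(\frac{x\bt}{\sqrt t}\Bigr)\le\cJ(x)\qquad\text{and}\qquad\Sigma^*\Bigl(\frac{x\bt}{\sqrt t}\Bigr)\le\frac1{\sqrt t}\,\Sigma^*(x).
\]
\end{corollary}

The first inequality is due to Shlyakhtenko and Tao~\cite{ST}. The second extends \cite[Corollary~1.3]{DY} to real exponents.

\section{Proof of Theorem~\ref*{thm:alg}}\label{sec:alg}

Let $\cR$ be the set of reciprocal Cauchy transforms of compactly supported probability measures. These are exactly the analytic maps $\omega\colon\CC^+\to\CC^+$ which, near infinity, have a convergent expansion $\zeta+c_0+c_1\zeta^{-1}+\cdots$ with real coefficients. They satisfy $\im\omega(\zeta)\ge\im\zeta$.

We start from subordination. Part~(ii) of the next lemma is also known~\cite{BB,Curran}. We include a short proof, based on a resolvent computation in the manner of Haagerup~\cite{Haa}.

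\begin{lemma}\label{lem:sub}
Let $a\in M$ be self-adjoint.
\begin{itemize}
\item[(i)] If $b\in M$ is self-adjoint and free from $a$, there is $\omega\in\cR$ such that $E_a\,r_\zeta(a+b)=r_{\omega(\zeta)}(a)$ for all $\zeta\in\CC^+$.
\item[(ii)] Let $A\ni a$ be free from a projection $p$ of trace $1/t$, and set
\[
\omega_t(\zeta):=\tfrac1t\,\zeta+\bigl(1-\tfrac1t\bigr)F_{a\bt}(\zeta).
\]
Then $\omega_t\in\cR$ and $tE_A\,r_\zeta(a\bt)=r_{\omega_t(\zeta)}(a)$ for all $\zeta\in\CC^+$, where the first resolvent is taken in $pMp$. Moreover, $\omega_t\bigl(tw-(t-1)F_a(w)\bigr)=w$ for $|w|$ large.
\end{itemize}
\end{lemma}

\begin{proof}
Part~(i) is \cite[Theorem~3.1]{Biane}. We have $\omega\in\cR$ because $\omega=G_a^{-1}\circ G_{a+b}$ near infinity.

For~(ii), note first that $\omega_t\in\cR$ because $\cR$ is convex. Let $|w|$ be large and write
\[
G:=G_a(w),\qquad r_w(a)=G(1+u),\qquad tp=1+v,\qquad\zeta:=tw-\frac{t-1}G.
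\]
The elements $u\in A$ and $v$ are centered, and $\|uv\|<1$. Since $pv=(t-1)p$,
\[
\zeta p-tpap=\frac1G\,p\bigl[(1+u)^{-1}(1+v)-v\bigr]=\frac1G\,p(1+u)^{-1}(1-uv).
\]
Multiplying on the left by $t\,r_\zeta(a\bt)$ and on the right by $G(1-uv)^{-1}(1+u)$ gives
\[
t\,r_\zeta(a\bt)=G\,(1+v)\sum_{k\ge0}(uv)^k\,(1+u).
\]
By freeness, $E_A$ annihilates every alternating word in $u,v$ which contains $v$. Hence $tE_A\,r_\zeta(a\bt)=G(1+u)=r_w(a)$. Taking traces yields $G_{a\bt}(\zeta)=G$, so that $w=\omega_t(\zeta)$. The points $\zeta$ so obtained cover a neighborhood of infinity, and analytic continuation finishes the proof.
\end{proof}

If $\omega\in\cR$ and $y\in\RR$, then $\omega-y\in\cR$. Hence $1/(\omega-y)$ is the Cauchy transform of a probability measure $k_y$. The supports of these measures are bounded, locally uniformly in $y$. Define
\[
K_\omega f(y):=\int f\,\dd k_y,\qquad\text{so that}\qquad K_\omega r_\zeta=r_{\omega(\zeta)}.
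\]
The functions $r_\zeta$ and their conjugates span a dense subspace of both $C(J)$ and $C^1(J)$, for each compact interval $J$. Indeed, expanding at $\zeta=\infty$ shows that the closed span contains the polynomials. Consequently $K_\omega$ preserves continuity, and in the two cases of Lemma~\ref{lem:sub} we have, for continuous $f$,
\begin{equation}\label{eq:kernel}
E_af(a+b)=(K_\omega f)(a),\qquad tE_Af(a\bt)=(K_{\omega_t}f)(a).
\end{equation}
The second formula also gives
\begin{equation}\label{eq:linear}
\tau_p\bigl(a\bt f(a\bt)\bigr)=t^2\,\tau\bigl(af(a\bt)\bigr)=t\,\tau\bigl(a\,(K_{\omega_t}f)(a)\bigr).
\end{equation}

Now fix $\Phi\in\cF$, and put $\phi:=\Phi'$ and $g:=1/\sqrt{\Phi''}$. To prove Theorem~\ref{thm:alg} for a given $z$, \emph{we may assume that $\phi$ maps $I$ onto $\RR$}. Indeed, the spectra of $z$ and of its images under unital positive maps lie in one compact interval $J\subset I$, on which $g$ is Lipschitz. Extend $g|_J$ affinely on each side of $J$, with slopes steep enough to preserve concavity, until it reaches $0$. Take as the new $I$ the interval where the extension is positive, and extend $\Phi|_J$ by $\Phi''=g^{-2}$. The integral of $g^{-2}$ diverges at both ends of $I$, as required.

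For the rest of this section, $h:=\phi^{-1}\colon\RR\to I$ is therefore an increasing $C^1$ diffeomorphism. The following lemma is where the concavity of $g$ is used.

\begin{lemma}\label{lem:lip}
Let $\omega\in\cR$, $\lambda\in\RR$, $f:=h(\cdot-\lambda)$ and $\beta:=K_\omega f$. Then $y\mapsto\phi(\beta(y))-y$ is non-increasing on $\RR$.
\end{lemma}

\begin{proof}
Write $f[u,v]:=(f(u)-f(v))/(u-v)$, with $f[u,u]:=f'(u)$. We use the standard formula for rank-one perturbations
\begin{equation}\label{eq:der}
(K_\omega f)'(y)=\iint f[u,v]\,k_y(\dd u)\,k_y(\dd v),\qquad f\in C^1(\RR).
\end{equation}
To check it, note that $r_\zeta[u,v]=r_\zeta(u)r_\zeta(v)$, so for $f=r_\zeta$ both sides equal $(\omega(\zeta)-y)^{-2}$. For general $f$, approximate in $C^1$ on a large interval. Both $K_\omega f$ and the right-hand side are then approximated locally uniformly in $y$, which proves~\eqref{eq:der}.

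Fix $y$. Since $g$ is concave, there is an affine function $\ell$ with $\ell\ge g>0$ on $I$ and $\ell(\beta(y))=g(\beta(y))$. For $u,v\in I$,
\[
\phi[u,v]=\int_0^1\frac{\dd\theta}{g(\theta u+(1-\theta)v)^2}\ge\int_0^1\frac{\dd\theta}{(\theta\ell(u)+(1-\theta)\ell(v))^2}=\frac1{\ell(u)\ell(v)}.
\]
Hence, for all real $u,v$,
\[
f[u,v]=\frac1{\phi[f(u),f(v)]}\le\ell(f(u))\,\ell(f(v)).
\]
We insert this in~\eqref{eq:der}. As $\ell$ is affine,
\[
\beta'(y)\le\Bigl(\int\ell\circ f\,\dd k_y\Bigr)^2=\ell(\beta(y))^2=\frac1{\phi'(\beta(y))}.
\]
Thus $(\phi\circ\beta)'\le1$.
\end{proof}

We now introduce the Legendre transform of $H_\Phi$ on elements of a fixed trace $c\in I$. Let
\[
\Psi(v):=\sup_{u\in I}\bigl(uv-\Phi(u)\bigr)=vh(v)-\Phi(h(v)),
\]
so that $\Psi'=h$. For a self-adjoint element $a$ of any tracial von Neumann algebra, let $\lambda_a$ be the unique real number with $\tau(h(a-\lambda_a))=c$, and set
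\[
\Lambda(a):=\tau\bigl(\Psi(a-\lambda_a)\bigr)+c\lambda_a+\Phi(c),\qquad Q(a):=\tau\bigl(a\,h(a-\lambda_a)\bigr).
\]

\begin{lemma}\label{lem:dual}
If $a$ is self-adjoint and $z$ is admissible with $\tau(z)=c$, then
\begin{equation}\label{eq:young}
\tau(az)\le H_\Phi(z)+\Lambda(a),
\end{equation}
with equality for $a=\phi(z)$. Moreover,
\begin{equation}\label{eq:int}
\Lambda(a)=\int_0^1Q(\theta a)\,\frac{\dd\theta}\theta.
\end{equation}
\end{lemma}

\begin{proof}
Left multiplication by $a$ and right multiplication by $z$ commute on $\Le^2(M)$. Their joint spectral measure at the vector $1$ is a probability measure $\pi(\dd v,\dd u)$. Its marginals are the laws of $a$ and $z$, and $\int uv\,\dd\pi=\tau(az)$. Integrating $u(v-\lambda_a)\le\Phi(u)+\Psi(v-\lambda_a)$ against $\pi$ gives~\eqref{eq:young}. If $a=\phi(z)$, then $\lambda_a=0$ and $az=\Phi(z)+\Psi(a)$, so equality holds.

By the implicit function theorem, $\theta\mapsto\lambda_{\theta a}$ is $C^1$. When we differentiate $\Lambda(\theta a)$, the derivative of $\lambda_{\theta a}$ is multiplied by $c-\tau(h(\theta a-\lambda_{\theta a}))=0$. Therefore
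\[
\frac{\dd}{\dd\theta}\Lambda(\theta a)=\tau\bigl(a\,h(\theta a-\lambda_{\theta a})\bigr)=\frac{Q(\theta a)}\theta.
\]
Finally $\lambda_0=-\phi(c)$, so $\Lambda(0)=0$.
\end{proof}

\begin{proposition}\label{pro:sub}
For free self-adjoint $a,b\in M$ and real $t\ge1$,
\[
\Lambda(a+b)\le\Lambda(a)+\Lambda(b)\qquad\text{and}\qquad\Lambda(a\bt)\le t\,\Lambda(a).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:int}, it suffices to prove both inequalities for $Q$. Let $s$ be $a+b$ or $a\bt$, and let $\omega$ be the corresponding function from Lemma~\ref{lem:sub}. Put
\[
f:=h(\cdot-\lambda_s),\qquad\beta:=K_\omega f,\qquad\gamma:=h(\cdot-\lambda_a).
\]
By~\eqref{eq:kernel}, $\tau(\beta(a))=c=\tau(\gamma(a))$. The continuous function $\beta-\gamma$ thus vanishes at some $y_0\in\RR$. Its sign at $y$ is that of
\[
\phi(\beta(y))-\phi(\gamma(y))=\phi(\beta(y))-y+\lambda_a,
\]
which is non-increasing by Lemma~\ref{lem:lip}. Hence $(y-y_0)(\beta(y)-\gamma(y))\le0$ for all $y$. Integrating against the law of $a$ gives
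\[
\tau\bigl(a\beta(a)\bigr)\le\tau\bigl(a\gamma(a)\bigr)=Q(a).
\]
If $s=a\bt$, then~\eqref{eq:linear} yields $Q(s)=t\,\tau(a\beta(a))\le tQ(a)$. If $s=a+b$, then $\tau(af(s))=\tau(a\beta(a))\le Q(a)$. Symmetrically $\tau(bf(s))\le Q(b)$, and the two left-hand sides add up to $Q(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:alg}]
(i) Take $c:=\tau(z)$ and $a_i:=\phi(E_{A_i}z)\in A_i$. We apply in turn the equality case of~\eqref{eq:young}, Proposition~\ref{pro:sub}, and~\eqref{eq:young}:
\[
\sum_iH_\Phi(E_{A_i}z)=\sum_i\bigl(\tau(a_iz)-\Lambda(a_i)\bigr)\le\tau\Bigl(\sum_ia_iz\Bigr)-\Lambda\Bigl(\sum_ia_i\Bigr)\le H_\Phi(z).
\]
(ii) Take $w:=tE_Az$, $c:=\tau(w)=\tau_p(z)$ and $a:=\phi(w)\in A$. Then $t\,\tau(aw)=t^2\tau(az)=\tau_p(a\bt z)$, and the same three steps give
\[
tH_\Phi(w)=t\,\tau(aw)-t\Lambda(a)\le\tau_p(a\bt z)-\Lambda(a\bt)\le H_\Phi(z).\qedhere
\]
\end{proof}

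\section{Proof of Theorem~\ref*{thm:main}}\label{sec:main}

We first identify conditioning on a partial sum with the map $T_t$. The algebra $M$ may be enlarged so as to contain the required projection.

\begin{lemma}\label{lem:model}
Suppose that the $x_i$ are bounded, and put $x:=s_m$ and $t:=n/m$. There is a trace-preserving isomorphism $\iota\colon W^*(s_n)\to W^*(x\bt)$ such that $\iota(s_n)=x\bt$ and $E_xz=T_t\,\iota(z)$ for all $z\in W^*(s_n)$.
\end{lemma}

\begin{proof}
The isomorphism exists because $s_n$ and $x\bt$ have the same free cumulants. By density, it remains to prove that
\begin{equation}\label{eq:mom}
\tau\bigl(U(s_n)V(x)\bigr)=t\,\tau\bigl(U(x\bt)V(x)\bigr)
\end{equation}
for monomials $U,V$ of degrees $k\ge0$ and $l\ge1$. Write $U(x)V(x)=a_1\cdots a_{k+l}$, where each $a_i$ is a coordinate of $x$. For a non-crossing partition $\pi$ of $\{1,\ldots,k+l\}$, put $\kappa_\pi:=\kappa_\pi(a_1,\ldots,a_{k+l})$, and let $j(\pi)$ be the number of blocks contained in $\{1,\ldots,k\}$.

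Expand the left-hand side of~\eqref{eq:mom} in free cumulants. A block contained in $\{1,\ldots,k\}$ gives a cumulant of $s_n$, which is $t$ times that of $x$. Any other block gives a cumulant of $x$, since $s_n-x$ is free from $x$. The left-hand side is thus $\sum_\pi t^{j(\pi)}\kappa_\pi$.

By the formula for moments of products of free families \cite[Theorem~14.4]{NS}, the right-hand side is
\[
t^{k+1}\,\tau(pa_1p\cdots pa_kp\,a_{k+1}\cdots a_{k+l})=\sum_\pi t^{k+1-N(\pi)}\kappa_\pi,
\]
where $N(\pi)$ counts the blocks of the Kreweras complement of $\pi$ which contain a copy of $p$. Number these copies $1,\ldots,k+1$, so that the $i$th precedes $a_i$. Copies $i<i'$ lie in the same block exactly when $\{i,\ldots,i'-1\}$ is a union of blocks of $\pi$. As $\pi$ is non-crossing, copy $i'$ therefore shares a block with an earlier copy exactly when $i'-1$ is the largest element of a block of $\pi$. This happens for $j(\pi)$ values of $i'$. Hence $N(\pi)=k+1-j(\pi)$, which proves~\eqref{eq:mom}.
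\end{proof}

From now on we treat both settings of Theorem~\ref{thm:main} together, by letting $(y,x,T,t)$ stand for either $(s_n,s_m,E_{s_m},n/m)$ or $(x\bt,x,T_t,t)$. The next lemma removes the boundedness assumption.

\begin{lemma}\label{lem:unb}
If $\Phi\in\cF$, then $\eta_\Phi(y,x)\le1/t$. Moreover, if $a$ is a coordinate of $x$ and $b$ is the corresponding coordinate of $y$, then
\begin{equation}\label{eq:res}
T\,r_\zeta(b)=r_{\omega(\zeta)}(a),\qquad\omega(\zeta):=\tfrac1t\,\zeta+\bigl(1-\tfrac1t\bigr)F_b(\zeta),\qquad\zeta\in\CC^+.
\end{equation}
\end{lemma}

\begin{proof}
For bounded variables, this follows from Theorem~\ref{thm:alg}(ii) and Lemmas~\ref{lem:sub}(ii) and~\ref{lem:model}. In general, apply $u\mapsto u\mathbf 1_{|u|\le k}$ to every coordinate of the $x_i$ in the first setting, and of $x$ in the second. Let $y^k,x^k,T^k$ be the objects built from the truncated variables.

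The maps $T$ and $T^k$ are restrictions of a single $\Le^2$-continuous map $\widetilde T$, namely $E_{W^*(x_1,\ldots,x_m)}$ in the first setting and $tE_x$ in the second. This is due to the following standard fact. If $A$ is free from $C$ and $B\subseteq A$, then $E_A=E_B$ on $W^*(B,C)$, because alternating centered words in $B$ and $C$ which contain a letter from $C$ are orthogonal to $A$.

Call the trace of the range projection of an affiliated operator its rank. Rank is subadditive and does not increase under multiplication. Thus for each coordinate $b$ of $y$, the rank of $b-b^k$ tends to $0$. By the resolvent identity, so does the rank of $r_\zeta(b)-r_\zeta(b^k)$. These differences are uniformly bounded, so $r_\zeta(b^k)\to r_\zeta(b)$ in $\Le^2$, and in particular $F_{b^k}(\zeta)\to F_b(\zeta)$. The same applies to the coordinates of $x$. Hence~\eqref{eq:res} passes to the limit.

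Now let $z\in W^*(y)$ be admissible, with spectrum in a compact interval $J\subset I$. The $*$-polynomials in resolvents of the coordinates of $y$ are $\Le^2$-dense in $W^*(y)$, so the $\Le^2$-distance from $z$ to $W^*(y^k)$ tends to $0$. Therefore $z_k:=E_{y^k}z\to z$ in $\Le^2$. The spectra of $z_k$ and $\widetilde Tz_k$ lie in $J$, and $H_\Phi(\widetilde Tz_k)\le H_\Phi(z_k)/t$. By polynomial approximation, $H_\Phi$ is $\Le^2$-continuous on self-adjoint elements with spectrum in $J$. Letting $k\to\infty$ gives $H_\Phi(Tz)\le H_\Phi(z)/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:main}]
(i) Only the lower bound remains. For any $\Phi$, any unital, positive, trace-preserving map $T$, and any bounded non-scalar $w$, we have
\begin{equation}\label{eq:local}
\eta_\Phi(T)\ge\frac{\sigma(Tw)^2}{\sigma(w)^2}.
\end{equation}
For self-adjoint $w$, this follows from $H_\Phi(c+\varepsilon w)=\frac12\Phi''(c)\sigma(w)^2\varepsilon^2+o(\varepsilon^2)$, where $c\in I$. The general case follows because both variances split into the variances of the real and imaginary parts.

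In~\eqref{eq:res}, if $b$ is scalar then so is $a$. Applying this to the pair $(s_m,s_1)$ shows that $s_m$ is non-scalar. In both settings we can thus choose $a$ non-scalar, and then $b$ is non-scalar too. Write $G=1/F=G_b(\zeta)$ and $\omega=\omega(\zeta)$. Taking traces in~\eqref{eq:res} gives $G_a(\omega)=G$, whence
\[
\sigma(r_\zeta(b))^2=|G|^2\,\frac{\im F-\im\zeta}{\im\zeta},\qquad\sigma(r_\omega(a))^2=|G|^2\,\frac{\im F-\im\omega}{\im\omega}.
\]
Since $F-\omega=(F-\zeta)/t$, inequality~\eqref{eq:local} yields
\[
\eta_\Phi(y,x)\ge\frac1t\cdot\frac{\im\zeta}{\im\omega(\zeta)}.
\]
Take $\zeta=iv$ with $v\to\infty$. By dominated convergence $F_b(iv)/(iv)\to1$, so the right-hand side tends to $1/t$.

(ii) Let $t>1$ and suppose that $\eta_\Phi(y,x)\le1/t$. We show that $\Phi\in\cF$. After an affine change, $x$ and $S:=y/\sqrt t$ are standard semicircular. Then $\omega(\zeta)=\zeta-(t-1)/\zeta+O(\zeta^{-3})$, and expanding~\eqref{eq:res} at infinity gives
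\[
TS=\frac x{\sqrt t},\qquad T(S^2-1)=\frac{x^2-1}t.
\]
Fix $c\in I$ and $\gamma\in\RR$, and let $f_\varepsilon(u):=c+\varepsilon u+\gamma\varepsilon^2(u^2-1)$. Then $Tf_\varepsilon(S)=f_{\varepsilon/\sqrt t}(x)$.

Assume first that $\Phi$ is smooth. The odd moments of $S$ vanish, $\tau(S^2)=1$ and $\tau(S^4)=2$. Taylor's formula gives
\[
H_\Phi(f_\varepsilon(S))=\frac{\Phi''(c)}2\,\varepsilon^2+q\,\varepsilon^4+o(\varepsilon^4),\qquad q:=\frac{\Phi''(c)}2\gamma^2+\frac{\Phi'''(c)}2\gamma+\frac{\Phi^{(4)}(c)}{12}.
\]
Our assumption forces $q/t^2\le q/t$, that is, $q\ge0$. As this holds for all $\gamma$ and $c$, we get $3(\Phi''')^2\le2\Phi''\Phi^{(4)}$ on $I$. Consequently
\[
\bigl((\Phi'')^{-1/2}\bigr)''=\tfrac14(\Phi'')^{-5/2}\bigl(3(\Phi''')^2-2\Phi''\Phi^{(4)}\bigr)\le0.
\]

For general $\Phi$, let $\Phi_\delta:=\Phi*\chi_\delta$, where $\chi_\delta$ is a smooth probability density supported in $[-\delta,\delta]$. This function is defined at the points of $I$ at distance more than $\delta$ from its endpoints. We have $H_{\Phi_\delta}(z)=\int H_\Phi(z-v)\chi_\delta(v)\,\dd v$ and $T(z-v)=Tz-v$, so $\eta_{\Phi_\delta}(y,x)\le1/t$. Thus $1/\sqrt{\Phi_\delta''}$ is concave, and so is its pointwise limit $1/\sqrt{\Phi''}$.
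\end{proof}

\begin{remark}\label{rem:log}
For classical Gaussian sums, the same expansion holds with $q=\Phi''\gamma^2+\Phi'''\gamma+\Phi^{(4)}/8$. The resulting condition $2(\Phi''')^2\le\Phi''\Phi^{(4)}$ is the concavity of $1/\Phi''$, which fails for $\Phi=-\log$.

In the free setting, $\Phi=-\log$ gives exact equality. Let $a,b$ in~\eqref{eq:res} be bounded, let $\zeta$ be real and large, and put $z:=r_\zeta(b)$. Then
\[
H_\Phi(z)=\log G+\tau(\log(\zeta-b)),\qquad H_\Phi(Tz)=\log G+\tau(\log(\omega-a)).
\]
Both vanish as $\zeta\to\infty$. Their derivatives in $\zeta$ are $(1-F')G$ and $(\omega'-F')G=(1-F')G/t$. Hence $H_\Phi(Tz)=H_\Phi(z)/t$.
\end{remark}

\section{Summands with different distributions}

This section proves Corollary~\ref{cor:pair}. The idea is to factor the conditional expectation through a real convolution power of $a$.

\begin{proof}[Proof of Corollary~\ref*{cor:pair}]
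Put $s:=a+b$. The first inequality is trivial and the second follows from~\eqref{eq:local}. Denote the supremum in the statement by $1/t$. Since $a$ is non-scalar, $\im F>\im\omega\ge\im\zeta$, so $1\le t<\infty$. The function $\tilde\omega:=t\omega-(t-1)F$ satisfies
\[
\im\tilde\omega-\im\zeta=(\im F-\im\zeta)-t(\im F-\im\omega)\ge0,
\]
and has the required expansion at infinity, so $\tilde\omega\in\cR$. Since $F=F_a\circ\omega$, the last assertion of Lemma~\ref{lem:sub} gives $\omega_t\circ\tilde\omega=\omega$ near infinity, hence on $\CC^+$. Testing on resolvents, we obtain $K_\omega=K_{\omega_t}K_{\tilde\omega}$.

Let $f$ be continuous with values in a compact subinterval of $I$, and put $z:=(K_{\tilde\omega}f)(a\bt)$. By~\eqref{eq:kernel},
\begin{equation}\label{eq:factor}
E_af(s)=T_tz,\qquad\text{and so}\qquad\tau(f(s))=\tau_p\bigl((K_{\tilde\omega}f)(a\bt)\bigr).
\end{equation}
The second identity holds for every continuous function, in particular for $\Phi\circ f$. Jensen's inequality $\Phi\circ K_{\tilde\omega}f\le K_{\tilde\omega}(\Phi\circ f)$ therefore gives $H_\Phi(z)\le H_\Phi(f(s))$. By Theorem~\ref{thm:main},
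\[
H_\Phi(E_af(s))\le\tfrac1tH_\Phi(z)\le\tfrac1tH_\Phi(f(s)).
\]
Approximation in $\Le^2$ extends this to measurable $f$ and proves the third inequality.

For the equality case we may center $a$ and $b$, since translations do not affect the four quantities. Note that $\rho^2:=\rho(s,a)^2=\sigma(a)^2/\sigma(s)^2<1$.

Suppose that $s$ has the law of $a\bt$ for some $t$. Then $\rho^2=1/t$. Also $\omega=\omega_t$, because both equal $G_a^{-1}\circ G_s$ near infinity. The quotient in the statement is then identically $1/t$, so all four quantities agree.

Conversely, suppose that $R(s,a)=\rho$. As $E_as=a$ and $\|a\|_2=\rho\|s\|_2$, the vector $s$ attains the norm of $E_a$ on the centered part of $\Le^2(s)$. It is therefore an eigenvector of $E_sE_a$, and $E_sa=\rho^2s$. Pairing with $r_\zeta(s)$ and using Lemma~\ref{lem:sub}(i), we get
\[
\omega G_s-1=\tau\bigl(a\,r_\zeta(s)\bigr)=\rho^2\,\tau\bigl(s\,r_\zeta(s)\bigr)=\rho^2(\zeta G_s-1).
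\]
Thus $F-\omega=\rho^2(F-\zeta)$. In the first part of the proof we then have $t=\rho^{-2}$ and $\tilde\omega(\zeta)=\zeta$. Hence $K_{\tilde\omega}$ is the identity, and~\eqref{eq:factor} shows that $s$ has the law of $a\bt$.
\end{proof}

\section{Monotonicity along real convolution powers}

We finish with the two remaining applications.

\begin{proof}[Proof of Corollary~\ref*{cor:exp}]
(i) Since $(\mu^{\boxplus s})\bt=\mu^{\boxplus st}$, it is enough to compare the exponents $t$ and $1$. Let $x$ have law $\mu$, and put $y:=x\bt$, $z:=e^y/\tau_p(e^y)$, $w:=T_tz$ and $\Phi(u):=u\log u$. By~\eqref{eq:linear} and Theorem~\ref{thm:main},
\[
\log\tau_p(e^y)=\tau_p(yz)-H_\Phi(z)\le t\bigl(\tau(xw)-H_\Phi(w)\bigr)\le t\log\tau(e^x).
\]
The last step is the Gibbs variational principle in the commutative algebra $W^*(x)$.

(ii) Let $x_1,x_2,\ldots$ be free copies of $S$, and suppose that $e^{-2v}=m/n$. After identifying both $s_n/\sqrt n$ and $s_m/\sqrt m$ with $S$, the map $P_v$ becomes $E_{s_m}\colon W^*(s_n)\to W^*(s_m)$. If $\Phi\in\cF$, Theorem~\ref{thm:main}(i) gives the inequality for these $v$. It extends to all $v$ because $v\mapsto P_vz$ is continuous in $\Le^2$. The converse is Theorem~\ref{thm:main}(ii), applied to one coordinate of $S$.
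\end{proof}

\begin{proof}[Proof of Corollary~\ref*{cor:stein}]
Put $y:=x\bt$ and $K:=K_{\omega_t}$, and regard $T:=T_t$ as an operator from $\Le^2(y)$ to $\Le^2(x)$. We have $Kr_\zeta=r_{\omega_t(\zeta)}$ and $\partial r_\zeta=r_\zeta\otimes r_\zeta$. Expanding at $\zeta=\infty$ shows that $K$ maps polynomials to polynomials and that $\partial K=(K\otimes K)\partial$ on them. With~\eqref{eq:kernel}, this gives
\begin{equation}\label{eq:inter}
TP(y)=(KP)(x),\qquad(T\otimes T)\,\partial P(y)=\partial(KP)(x).
\end{equation}
The adjoint $T^*$ fixes $1$ and preserves centered vectors. By Theorem~\ref{thm:main}, its norm on centered vectors is $1/\sqrt t$. Decomposing each tensor factor as $\CC1\oplus1^\perp$, we see that $T^*\otimes T^*$ has norm at most $1/\sqrt t$ on $(1\otimes1)^\perp$.

Suppose that $x$ has a conjugate variable $\xi$, which is necessarily centered. By~\eqref{eq:inter},
\[
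\langle T^*\xi,P(y)\rangle=\langle1\otimes1,\partial(KP)(x)\rangle=\langle1\otimes1,\partial P(y)\rangle.
\]
So $T^*\xi$ is the conjugate variable of $y$, and $\cJ(y/\sqrt t)=t\,\|T^*\xi\|_2^2\le\cJ(x)$.

Now let $W$ be a free Stein kernel of $x$, and put $W':=(T^*\otimes T^*)W$. By~\eqref{eq:linear} and~\eqref{eq:inter},
\[
\langle y,P(y)\rangle=t\,\langle x,(KP)(x)\rangle=t\,\langle W',\partial P(y)\rangle.
\]
After rescaling, this says that $W'$ is a free Stein kernel of $y/\sqrt t$. Since $\langle W,1\otimes1\rangle=\tau(x^2)=1$, the vector $W-1\otimes1$ is orthogonal to $1\otimes1$. Hence $\|W'-1\otimes1\|_2\le\|W-1\otimes1\|_2/\sqrt t$, and it remains to take the infimum over $W$.
\end{proof}

\end{document}
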